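\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}{Definition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{rem}[teor]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

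\begin{document}

\title{Hearts of set-generated t-structures are more than locally presentable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\bf Saor\'in proved that a t-structure generated by a set of objects in a well-generated triangulated category has a locally presentable heart. We determine exactly which abelian categories occur when the ambient category is algebraic or comes from a presentable stable $\infty$-category. They are the subcategories of Grothendieck categories that are closed under kernels, cokernels, extensions, sufficiently directed colimits and derived products. Without any model, we strengthen Saor\'in's conclusion by two properties of $\Ext^1$ that local presentability does not imply. As a consequence, some locally presentable abelian categories are not hearts in any triangulated category with coproducts. On the other hand, all those with exact coproducts or exact products are hearts of set-generated t-structures.}
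\end{abstract}

\vspace*{1cm}

{\bf Introduction}

\vspace*{0.3cm}

The heart of a t-structure \cite{BBD} is an abelian category, and much work has gone into finding out what it inherits from the ambient triangulated category. For accessible t-structures on presentable stable $\infty$-categories, local presentability of the heart is part of Lurie's theory \cite{HA}. Without a model, Bondarko \cite{Bo} showed that compactly generated t-structures have Grothendieck hearts. Saor\'in and \v{S}\v{t}ov\'i\v{c}ek \cite[Theorem 8.31]{SS} showed that these hearts are locally finitely presented (see also \cite[Section 3]{CHNS}). The most general result of this kind that we know is due to Saor\'in \cite[Theorem 3.2]{Sa}: in an $\alpha$-compactly generated triangulated category, a t-structure generated by a set of $\alpha$-compact objects has a locally $\alpha$-presentable heart.

In the opposite direction, a Grothendieck category or a locally presentable abelian category with a projective generator is the heart of its derived category, which is well-generated (see \cite{Kr}, \cite{PS}). It is therefore tempting to guess that the hearts in Saor\'in's theorem are all the locally presentable abelian categories. The goal of this paper is to show that they are not, and to replace local presentability by a condition that is both necessary and sufficient.

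Given a family $(F_j)$ in a Grothendieck category, its \emph{derived products} are the objects $R^n\prod F_j=H^n(\prod I_j)$, for $n\geq0$, where $I_j$ is an injective resolution of $F_j$. We call a full subcategory \emph{$\kappa$-wide} when it contains $0$ and is closed under kernels, cokernels, extensions and $\kappa$-directed colimits. The locally presentable abelian categories are, up to equivalence, the $\kappa$-wide subcategories of Grothendieck categories that are closed under products, for varying $\kappa$ (Proposition \ref{prop.locpres}). Our main result says that hearts are obtained by asking for derived products instead.

\vspace*{0.3cm}

{\bf THEOREM A}: The following assertions are equivalent for an abelian category $\cA$:
\begin{enumerate}
\item $\cA$ is the heart of a set-generated t-structure in a well-generated algebraic triangulated category.
\item $\cA$ is the heart of a set-generated t-structure in the homotopy category of a presentable stable $\infty$-category.
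\item $\cA$ is the heart of a set-generated t-structure in the derived category $\cD(R)$ of a ring.
\item For some regular cardinal $\kappa$, $\cA$ is equivalent to a $\kappa$-wide subcategory of a Grothendieck category that is closed under derived products.
\end{enumerate}

\vspace*{0.3cm}

The remaining results need no model. The first one contains Saor\'in's theorem. Its extended version, Theorem \ref{teor.ext}, also weakens the hypotheses.

\vspace*{0.3cm}

{\bf THEOREM B}: Let $\cH$ be the heart of a t-structure generated by a set of $\alpha$-compact objects in an $\alpha$-compactly generated triangulated category. Then $\cH$ is locally $\alpha$-presentable and has the following two properties:
\begin{enumerate}
\item[(a)] For each $\alpha$-presentable $C\in\cH$ there are an object $L\in\cH$, a functor $E:\cH\to\mathrm{Ab}$ preserving $\alpha$-directed colimits, and an exact sequence of functors
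$$0\to\Ext^1_\cH(C,-)\longrightarrow E\longrightarrow\Hom_\cH(L,-).$$
\item[(b)] For each family $(X_i)$ in $\cH$ there are an object $L\in\cH$ and an exact sequence of functors, whose first arrow is the canonical one,
$$0\to\Ext^1_\cH(\textstyle\coprod X_i,-)\longrightarrow\prod\Ext^1_\cH(X_i,-)\longrightarrow\Hom_\cH(L,-).$$
\end{enumerate}

\vspace*{0.3cm}

{\bf COROLLARY C}: An abelian category with exact coproducts (Ab4) or exact products (Ab4*) is the heart of a set-generated t-structure in a well-generated triangulated category if and only if it is locally presentable.

\vspace*{0.3cm}

Neither (a) nor (b) follows from local presentability, so both theorems are strictly stronger than their predecessor:

\vspace*{0.3cm}

{\bf THEOREM D}:
\begin{enumerate}
\item There is a locally $\aleph_1$-presentable abelian category that is not the heart of any t-structure in a triangulated category with countable coproducts.
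\item For each regular cardinal $\alpha$, there is a locally finitely presented Grothendieck category that is not the heart of any t-structure generated by $\alpha$-compact objects in an $\alpha$-compactly generated triangulated category.
\end{enumerate}

\vspace*{0.3cm}

The case $\alpha=\aleph_0$ shows that the converse of \cite[Theorem 8.31]{SS} fails as well. One point remains open. We do not know whether the heart of a set-generated t-structure satisfies assertion 4 of Theorem A when the well-generated ambient category has no model.

The paper is organized as follows. Section \ref{sec.prelim} fixes terminology and collects the tools. Section \ref{sec.ext} proves Theorem B. Section \ref{sec.theorem} opens with the extended version of Theorem A, proves it through a series of lemmas, and deduces Corollary C. Section \ref{sec.examples} contains the examples for Theorem D.

\section{Preliminaries}\label{sec.prelim}

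Subcategories are strictly full, functors between additive categories are additive, and $\alpha$ and $\kappa$ denote regular cardinals. We follow \cite{AR} for locally presentable categories, and write $\cA^\alpha$ for the subcategory of $\alpha$-presentable objects of $\cA$. A cocomplete abelian category is locally $\alpha$-presentable exactly when it has a set of $\alpha$-presentable generators \cite[Theorem 1.20]{AR}. For a skeletally small additive category $\cS$, the category of functors $\cS^{op}\to\mathrm{Ab}$ is denoted $\Mod\cS$.

\subsection{$\alpha$-small objects and $\alpha$-continuous functors}

Let $\cC$ be an additive category with coproducts. An object is \emph{$\alpha$-small} if every morphism from it to a coproduct factors through a subcoproduct of $<\alpha$ terms. Let $\cS\subseteq\cC$ be a skeletally small subcategory of $\alpha$-small objects, closed under coproducts of $<\alpha$ objects. We call $F\in\Mod\cS$ \emph{$\alpha$-continuous} if it takes these coproducts to products. An example is $r(Y):=\Hom_\cC(-,Y)_{|\cS}$, for any $Y\in\cC$. The next lemma is standard (compare \cite[Chapter 6]{N}).

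\begin{lema}\label{lema.presentation}
Let $F\in\Mod\cS$ be $\alpha$-continuous.
\begin{enumerate}
\item If $P=\coprod_{i\in I}S_i$ with $S_i\in\cS$, then $\Hom(r(P),F)\cong\prod_{i\in I}F(S_i)$.
\item There is an exact sequence $r(P_1)\stackrel{r(f)}{\longrightarrow}r(P_0)\to F\to0$, where $f:P_1\to P_0$ is a morphism between coproducts of objects of $\cS$.
\end{enumerate}
\end{lema}
\begin{proof}
The functor $r(P)$ is the directed union of the representable functors $r(\coprod_{i\in J}S_i)$ with $|J|<\alpha$. Yoneda's lemma and continuity give assertion 1. Taking one summand $S$ for each element of each $F(S)$, we get an epimorphism $r(P_0)\to F$. Its kernel is $\alpha$-continuous, so it is a quotient of some $r(P_1)$. By assertion 1, the map $r(P_1)\to r(P_0)$ comes from a morphism of $\cC$.
\end{proof}

\subsection{Left exact functors on an exact category}\label{subsec.lex}

Let $\cE$ be a skeletally small exact category. A functor $F\in\Mod\cE$ is \emph{effaceable} if each element of each $F(S)$ is killed by $F(p)$ for some deflation $p:S'\to S$. We use the Gabriel--Quillen embedding theorem (see \cite[Appendix A]{Ke}, \cite[Appendix A]{Bu}), which states:
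\begin{itemize}
\item the left exact functors form a Grothendieck category $\Lex(\cE)$;
\item its inclusion in $\Mod\cE$ has an exact left adjoint $a$, whose kernel consists of the effaceable functors;
\item the Yoneda functor $y:\cE\to\Lex(\cE)$ takes conflations to short exact sequences.
\end{itemize}
Products and directed colimits in $\Lex(\cE)$ are computed pointwise.

For $F\in\Lex(\cE)$ put $h^n(F):=\Ext^n_{\Lex(\cE)}(y(-),F)\in\Mod\cE$. This is the $n$-th cohomology, taken in $\Mod\cE$, of an injective resolution of $F$. Since $a$ is exact, $h^n(F)$ is effaceable for $n>0$, and
\begin{equation}\label{eq.derived}
\textstyle R^n\prod_jF_j\cong a\big(\prod_jh^n(F_j)\big).
\end{equation}

A \emph{$\delta$-functor} on $\cE$ is a sequence $(T^n)_{n\geq0}$ in $\Mod\cE$ with a long exact sequence
$$0\to T^0(S)\to T^0(S')\to T^0(S'')\to T^1(S)\to\cdots$$
for each conflation $c=(S''\to S'\to S)$, natural in $c$. We call it \emph{effaceable} if all $T^n$ with $n>0$ are effaceable. For instance, $(h^n(F))_{n\geq 0}$ is an effaceable $\delta$-functor. We need the following form of Grothendieck's uniqueness theorem \cite{Gr}.

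\begin{lema}\label{lema.delta}
Let $(T^n)$ be an effaceable $\delta$-functor on $\cE$.
\begin{enumerate}
\item The groups $Q_c:=\Coker(T^n(S')\to T^n(S''))$ embed in $T^{n+1}(S)$. The latter is their directed union, as $c$ runs through the conflations ending at $S$.
\item $T^n\cong h^n(T^0)$ in $\Mod\cE$, for all $n\geq0$.
\end{enumerate}
\end{lema}
\begin{proof}
The connecting map identifies $Q_c$ with the kernel of $T^{n+1}(S)\to T^{n+1}(S')$. Any two conflations ending at $S$ receive morphisms, equal to the identity on $S$, from a third one, obtained by pulling back the two deflations. With effaceability this gives assertion 1.

We prove assertion 2 by induction. An isomorphism $T^n\cong h^n(T^0)$ identifies the groups $Q_c$ of the two $\delta$-functors, compatibly with morphisms of conflations. By assertion 1 these identifications glue to isomorphisms $T^{n+1}(S)\cong h^{n+1}(T^0)(S)$. They are natural in $S$ because conflations can be pulled back along any morphism.
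\end{proof}

\subsection{Triangulated categories and t-structures}

A t-structure in a triangulated category $\cD$ is written $\tau=(\cU,\cV)$, with $\Hom(\cU,\cV[-1])=0$ and $\cU[1]\subseteq\cU$. Its heart is $\cH=\cU\cap\cV$, and $H^n$, $\tau^{\leq n}$, $\tau^{\geq n}$ are its cohomology and truncation functors. Note that
\begin{equation}\label{eq.heart}
\cH=\{Y\in\cV:\ \Hom(Y,\cV[-1])=0\}.
\end{equation}
For $Y\in\cU$ and $M,N\in\cH$ one has $\Hom(Y,M)=\Hom(H^0(Y),M)$ and $\Ext^1_\cH(N,M)=\Hom(N,M[1])$. The coproduct of a family in $\cH$ is $H^0$ of its coproduct in $\cD$, when the latter exists. We say that $\tau$ is \emph{generated} by a set $\cX$ if $\cV[-1]$ consists of the $Y$ with $\Hom(X[n],Y)=0$ for all $X\in\cX$ and $n\geq0$.

We refer to \cite[Chapter 8]{N} for well-generated categories. If $\cD$ is $\alpha$-compactly generated, it has products. Its subcategory $\cD^\alpha$ of $\alpha$-compact objects is skeletally small, thick, closed under coproducts of $<\alpha$ objects, and consists of $\alpha$-small objects. We call $\tau$ \emph{$\alpha$-compactly generated} if $\cD$ is so and $\tau$ is generated by a subset of $\cD^\alpha$. Every set-generated t-structure in a well-generated category is $\alpha$-compactly generated for some $\alpha$. A triangulated category is \emph{algebraic} if it is the stable category of a Frobenius exact category.

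\begin{defi}
Let $\tau$ be a t-structure in a triangulated category with coproducts. An \emph{$\alpha$-base} of $\tau$ is a skeletally small subcategory $\cS\subseteq\cU$ such that:
\begin{enumerate}
\item[B1)] $\cS$ consists of $\alpha$-small objects and is closed under extensions, positive shifts and coproducts of $<\alpha$ objects;
\item[B2)] each morphism $S\to Y[1]$, with $S\in\cS$ and $Y\in\cU$, factors through an object of $\cS[1]$;
\item[B3)] if $M\in\cH$ and $\Hom(\cS,M)=0$, then $M=0$.
\end{enumerate}
\end{defi}

\begin{prop}[Neeman]\label{prop.Neeman}
If $\tau$ is $\alpha$-compactly generated, then $\cU\cap\cD^\alpha$ is an $\alpha$-base of $\tau$.
\end{prop}
\begin{proof}
By \cite[Lemma 2.2 and Theorem 2.3]{N2}, each morphism from an object of $\cD^\alpha$ to an object of $\cU$ factors through $\cU\cap\cD^\alpha$. Applied to $S[-1]\to Y$, this gives B2. Condition B1 is clear, and an object $M$ as in B3 lies in $\cU\cap\cV[-1]=0$.
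\end{proof}

\section{Extension groups in the heart}\label{sec.ext}

In view of Proposition \ref{prop.Neeman}, the following result contains Theorem B.

\begin{teor}\label{teor.ext}
Let $\tau$ be a t-structure with an $\alpha$-base $\cS$ in any triangulated category with coproducts. Then its heart $\cH$ is locally $\alpha$-presentable, $\cH^\alpha$ is the essential image of $\cS$ under $H^0$, and $\cH$ has properties (a) and (b) of Theorem B.
\end{teor}

In the $\alpha$-compactly generated case the first two conclusions are those of \cite{Sa}. We give a short direct proof of them. Call $p:S'\to S$ a \emph{cover} if it fits in a triangle $S''\to S'\stackrel{p}{\to}S\stackrel{\delta}{\to}S''[1]$ with $S,S',S''\in\cS$. The word ``locally'' will mean ``after composing with a cover''.

\begin{lema}\label{lema.covers}
Let $S\in\cS$.
\begin{enumerate}
\item If $q:Y\to Y'$ has its cocone in $\cU$, then each morphism $S\to Y'$ lifts locally along $q$. This applies to the epimorphisms of $\cH$, and to $Y\to H^0(Y)$ for $Y\in\cU$.
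\item A morphism from $S$ to an object of $\cH$ that is locally zero is zero.
\item $H^0(S)$ is $\alpha$-small in $\cH$.
\end{enumerate}
\end{lema}
\begin{proof}
1) The obstruction to lifting is a morphism $S\to\mathrm{cocone}(q)[1]$. By B2 it factors through some $\delta:S\to S''[1]$, so it vanishes on the cover determined by $\delta$.

2) If $p$ is a cover, then $H^0(p)$ is an epimorphism.

3) Let $f$ be a morphism from $S$ to the coproduct in $\cH$ of $(M_i)_{i\in I}$. Locally $f$ lifts to the coproduct in $\cD$, and so factors through the summands indexed by some $J\subseteq I$ with $|J|<\alpha$. The projection of $f$ to the summands indexed by $I\setminus J$ is locally zero, hence zero.
\end{proof}

\begin{lema}\label{lema.presentable}
$H^0(\cS)$ is a class of $\alpha$-presentable generators of $\cH$, and it contains every $\alpha$-presentable object up to isomorphism.
\end{lema}
\begin{proof}
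Let $N\subseteq M$ be the sum of the images of all morphisms from $H^0(\cS)$ to $M$. Each $S\to M/N$ lifts locally to $M$, so it is locally zero, hence zero. By B3 we get $N=M$. Thus $H^0(\cS)$ generates.

Let $(M_i,u_{ij})$ be an $\alpha$-directed system in $\cH$, with colimit maps $u_i:M_i\to M$. Consider the usual exact sequence in $\cH$
$$\textstyle\coprod_{i\leq j}M_i\stackrel{\varphi}{\longrightarrow}\coprod_iM_i\longrightarrow M\to0.$$
Suppose that $f:S\to M_i$ satisfies $u_if=0$. Viewed as a morphism to $\coprod M_i$, it lands in the image of $\varphi$. So it lifts locally along $\varphi$, and the lift involves $<\alpha$ summands. If $k$ bounds $i$ and all the indices involved, then $u_{ik}f$ is locally zero, hence zero. Therefore $\varinjlim\Hom(S,M_i)\to\Hom(S,M)$ is injective for all $S\in\cS$.

Now let $f:S\to M$ be arbitrary. It lifts locally to $<\alpha$ summands of $\coprod M_i$. So $fp=u_ig$ for some cover $p:S'\to S$ and some $g:S'\to M_i$. By the injectivity just proved, we may increase $i$ so that $g$ vanishes on the cocone $S''$ of $p$. Then $g=g'p$, and $u_ig'=f$ by Lemma \ref{lema.covers}(2). Hence $H^0(S)$ is $\alpha$-presentable.

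Up to isomorphism, $H^0(\cS)$ is closed under coproducts of $<\alpha$ objects. It is also closed under cokernels. Indeed, a morphism $f:H^0(T)\to H^0(S)$ lifts locally to some $g:T'\to S$, and $\Coker f\cong H^0(\mathrm{cone}(g))$. Each object of $\cH$ is the cokernel of a morphism between coproducts of objects of $H^0(\cS)$, and is therefore an $\alpha$-directed colimit of objects of $H^0(\cS)$. So an $\alpha$-presentable object is a direct summand of some $H^0(S)$, hence the cokernel of an endomorphism of it.
\end{proof}

\begin{lema}\label{lema.E}
For $S\in\cS$, the functor $\Hom(S,-[1]):\cH\to\mathrm{Ab}$ preserves $\alpha$-directed colimits.
\end{lema}
\begin{proof}
Keep the notation $M=\varinjlim M_i$. By B2, a morphism $S\to M[1]$ has the form $g[1]\delta$, where $\delta:S\to T[1]$, $g:T\to M$ and $T\in\cS$. By Lemma \ref{lema.presentable}, $g$ factors through some $M_i$. This proves surjectivity.

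For injectivity, suppose that $x:S\to M_i[1]$ is killed by $u_i[1]$. Write $x=g[1]\delta$ with $g:T\to M_i$, and form the triangle $T\stackrel{b}{\to}T'\to S\stackrel{\delta}{\to}T[1]$, where $T'\in\cS$. Then $u_ig=g'b$ for some $g':T'\to M$. Applying Lemma \ref{lema.presentable} to $T'$ and then to $T$, we find $k\geq i$ and $g'':T'\to M_k$ with $u_{ik}g=g''b$. Hence $u_{ik}[1]x=g''[1]b[1]\delta=0$.
\end{proof}

{\bf Proof of Theorem \ref{teor.ext}:} By Lemma \ref{lema.presentable}, only (a) and (b) are left. For $Y\in\cU$ and $M\in\cH$, the triangle $\tau^{\leq-1}Y\to Y\to H^0(Y)\stackrel{+}{\to}$ gives an exact sequence, natural in $M$,
\begin{equation}\label{eq.ext}
0\to\Ext^1_\cH(H^0(Y),M)\to\Hom(Y,M[1])\to\Hom_\cH(H^{-1}(Y),M).
\end{equation}
For (a), take $Y\in\cS$ with $H^0(Y)\cong C$ and use Lemma \ref{lema.E}. For (b), take for $Y$ the coproduct of the $X_i$ in $\cD$. \qed

\begin{rem}\label{rem.b}
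Property (b) for a given family holds in the heart of any t-structure, as soon as the family has a coproduct in the ambient category. Only (\ref{eq.ext}) was used.
\end{rem}

\section{The theorem}\label{sec.theorem}

Here is the extended version of Theorem A.

\begin{teor}\label{teor.main}
The four assertions of Theorem A are equivalent. More precisely, let $\cH$ be the heart of an $\alpha$-compactly generated t-structure in $\cD$, and assume that $\cD^\alpha$ is algebraic. Then there are a Grothendieck category $\cG$ and an exact fully faithful functor $G:\cH\to\cG$ with $\alpha$-wide essential image, such that
$$\textstyle R^n\prod_jG(M_j)\cong G\big(H^n(\prod_jM_j)\big)$$
for all $n\geq0$ and all families $(M_j)$ in $\cH$. The product on the right is taken in $\cD$.
\end{teor}

We begin with the construction of $G$. Put $\cS=\cU\cap\cD^\alpha$. In \cite{SS} and \cite{Sa} the heart is studied through functors on a subcategory of the aisle. We use instead functors on an exact category lying over $\cS$. This makes the category of left exact functors larger than the heart, and its $\Ext$ groups then recover the higher morphisms of $\cD$.

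Let $\cF$ be a Frobenius category with stable category $\cD^\alpha$. Recall that conflations of $\cF$ functorially induce triangles, and that this gives $\Ext^1_\cF(S,S'')\cong\Hom_\cD(S,S''[1])$. Choose a skeletally small subcategory $\cE\subseteq\cF$ such that:
\begin{enumerate}
\item[i)] the objects of $\cE$ lie in $\cS$, and each object of $\cS$ is isomorphic in $\cD$ to one of them;
\item[ii)] $\cE$ is closed under extensions in $\cF$;
\item[iii)] for each $S\in\cE$ there is a deflation $P_S\to S$ in $\cF$, where $P_S$ is projective in $\cF$ and belongs to $\cE$.
\end{enumerate}
To obtain it, start with a skeleton of $\cS$ and close it under ii) and iii) in countably many steps. This is possible because the groups $\Ext^1_\cF$ are sets, $\cS$ is closed under extensions, and projectives are zero in $\cD$.

By ii), $\cE$ is an exact category. The functor $\cE\to\cS$ is full and dense. By iii), a morphism to $S$ becomes zero in $\cS$ exactly when it factors through $P_S$. So $\Mod\cS$ is identified with the subcategory of $\Mod\cE$ of functors vanishing on all the $P_S$. In particular we view $r(Z)=\Hom_\cD(-,Z)$ as an object of $\Mod\cE$, for each $Z\in\cD$.

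Put $\cG:=\Lex(\cE)$ and $G(M):=r(M)$ for $M\in\cH$. The functor $G(M)$ is left exact on conflations because $\Hom(\cS[1],M)=0$.

\begin{lema}\label{lema.sheaf}
The following assertions hold:
\begin{enumerate}
\item $r(Y[1])$ is effaceable for all $Y\in\cU$.
\item $a(r(Z))\cong G(H^0(Z))$, naturally in $Z\in\cD$.
\item $h^n(G(M))\cong r(M[n])$ for all $M\in\cH$ and $n\geq0$.
\end{enumerate}
\end{lema}
\begin{proof}
1) By B2 and i), a morphism $x:S\to Y[1]$ factors through some $\delta:S\to S''[1]$ with $S''\in\cE$. By ii), $\delta$ is the class of a conflation of $\cE$. Its deflation kills $\delta$, and hence $x$.

2) We have $r(Z)\cong r(\tau^{\leq0}Z)$. Writing $\tau^{\leq-1}Z=Y[1]$ with $Y\in\cU$, we get an exact sequence
$$r(Y[1])\to r(\tau^{\leq0}Z)\to r(H^0(Z))\to r(Y[2]).$$
The functor $a$ kills the outer terms by assertion 1.

3) The functors $r(M[n])$ form a $\delta$-functor on $\cE$. It is effaceable by assertion 1, since $M[n-1]\in\cU$ for $n>0$. Now apply Lemma \ref{lema.delta}.
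\end{proof}

\begin{lema}\label{lema.wide}
The functor $G:\cH\to\cG$ is exact and fully faithful, and its essential image is $\alpha$-wide.
\end{lema}
\begin{proof}
A short exact sequence $0\to M'\to M\to M''\to0$ in $\cH$ gives an exact sequence $0\to r(M')\to r(M)\to r(M'')\to r(M'[1])$ in $\Mod\cE$. Applying $a$, we see that $G$ is exact. By B3 it kills no nonzero object, so it is faithful.

Let $\eta:G(M)\to G(M')$ be a morphism. By Lemma \ref{lema.presentation} there are a coproduct $P$ of objects of $\cS$ and morphisms $p:P\to M$ and $q:P\to M'$ such that $r(p)$ is an epimorphism and $\eta\circ r(p)=r(q)$. Applying $a$, we get that $G(H^0p)$ is an epimorphism and $\eta\circ G(H^0p)=G(H^0q)$. Since $G$ is exact and faithful, $H^0p$ is an epimorphism and $H^0q$ vanishes on its kernel. So $H^0q=g\circ H^0p$ for some $g:M\to M'$, and $G(g)=\eta$. Thus $G$ is full.

It follows that the essential image is closed under kernels and cokernels. By Lemma \ref{lema.presentable}, $G$ preserves $\alpha$-directed colimits, so the image is closed under them too.

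Finally, let $0\to G(M')\to F\to G(M)\to0$ be exact in $\cG$. By Lemma \ref{lema.sheaf}(3) there is an exact sequence in $\Mod\cE$
$$0\to r(M')\to F\to r(M)\to r(M'[1]).$$
Hence $F$ vanishes on all the $P_S$ and belongs to $\Mod\cS$. The other three terms are $\alpha$-continuous, so $F$ is $\alpha$-continuous by the five lemma. Take a presentation $r(P_1)\stackrel{r(f)}{\to}r(P_0)\to F\to0$ as in Lemma \ref{lema.presentation}. Applying $a$, we get $F\cong\Coker G(H^0f)\cong G(\Coker H^0f)$.
\end{proof}

The next two lemmas use stable $\infty$-categories. The first one reduces the $\infty$-categorical case to the algebraic one by base change to $\ZZ$.

\begin{lema}\label{lema.base change}
Let $\cC$ be a presentable stable $\infty$-category with a t-structure generated by a set $\cX$. Its heart is also the heart of a set-generated t-structure in a well-generated triangulated category $\cD$ such that all $\cD^\alpha$ are algebraic.
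\end{lema}
\begin{proof}
The category $\cC$ is tensored over spectra. Let $\cC'$ be the $\infty$-category of modules in $\cC$ over the Eilenberg--Mac Lane spectrum $\ZZ$. It is presentable, stable and $\ZZ$-linear, so its homotopy category $\cD$ is well-generated (see \cite[Section 1.4.4]{HA}, \cite{Ros}). Each $\cD^\alpha$ is the homotopy category of a small idempotent complete $\ZZ$-linear stable $\infty$-category. By the main result of \cite{Co}, such an $\infty$-category comes from a pretriangulated dg category. Hence $\cD^\alpha$ is algebraic.

The forgetful functor $\Phi:\cC'\to\cC$ is conservative, preserves colimits, and has left adjoint $\ZZ\otimes-$. Give $\cC'$ the t-structure generated by $\ZZ\otimes\cX$. Its aisle is the closure of $\ZZ\otimes\cX$ under colimits and extensions \cite[Proposition 1.4.4.11]{HA}. Since $\ZZ$ is connective, $\Phi$ takes this aisle into $\cU$. By adjunction the coaisle is $\Phi^{-1}(\cV)$.

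So $\Phi$ restricts to a conservative functor between the hearts, with left adjoint $H^0(\ZZ\otimes-)$. The cofibre of the map from the sphere spectrum to $\ZZ$ is $2$-connective, so the unit $M\to H^0(\ZZ\otimes M)$ is invertible. An adjunction with invertible unit and conservative right adjoint is an equivalence.
\end{proof}

For the converse we need the reflection theorem of Ragimov and Schlank \cite[Theorem 1.1]{RS}: a full subcategory of a presentable $\infty$-category that is closed under limits and $\kappa$-filtered colimits is presentable, and its inclusion has a left adjoint. Complexes with cohomology in a subcategory closed under coproducts are treated in \cite[Theorem A.3]{HNR}. Our subcategory need not be closed under coproducts, so we construct a coaisle.

\begin{lema}\label{lema.realization}
Let $\cA$ be a $\kappa$-wide subcategory of a Grothendieck category $\cG$, closed under derived products. Then $\cA$ is the heart of a set-generated t-structure in $\cD(R)$, for some ring $R$.
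\end{lema}
\begin{proof}
We regard derived categories as presentable stable $\infty$-categories. Here cohomology and truncations refer to the standard t-structure of $\cD(\cG)$. Put
$$\cV=\{Y\in\cD(\cG):\ H^n(Y)\in\cA\text{ for all }n,\text{ and }H^n(Y)=0\text{ for }n<0\}.$$
The long exact sequence shows that $\cV$ is closed under fibres and extensions. It is closed under $\kappa$-filtered colimits, since cohomology commutes with filtered colimits.

It is also closed under products. Let $Y_j\in\cV$. Products preserve $\cD^{\geq m}(\cG)$ for each $m$, so $H^n(\prod Y_j)\cong H^n(\prod\tau^{\leq n}Y_j)$. The object $\prod\tau^{\leq n}Y_j$ is a finite iterated extension of the objects $(\prod H^q(Y_j))[-q]$, for $0\leq q\leq n$, with products taken in $\cD(\cG)$. These lie in $\cV$ by the hypothesis on derived products. Hence $\cV$ is closed under products, and so under all limits.

The Gabriel--Popescu theorem gives a ring $R$ and an exact functor $\Mod R\to\cG$ with a fully faithful right adjoint. The induced functor $\cD(R)\to\cD(\cG)$ again has a fully faithful right adjoint $\iota$ (see \cite[Section 5]{AJS}). The functor $\iota$ is exact, preserves limits and is accessible. So $\iota(\cV)$ is closed in $\cD(R)$ under limits, extensions and $\lambda$-filtered colimits, for some regular cardinal $\lambda$.

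By the reflection theorem, $\iota(\cV)$ is presentable and reflective. A reflective subcategory closed under extensions is the coaisle of a t-structure \cite[Proposition 1.2.1.16]{HA}. When the coaisle is presentable, so is the aisle \cite[Proposition 1.4.4.13]{HA}. A set generating the aisle under colimits then generates the t-structure.

By (\ref{eq.heart}), the heart is equivalent to $\{Y\in\cV:\Hom(Y,\cV[-1])=0\}$. This category contains $\cA$, because $\cV[-1]\subseteq\cD^{\geq1}(\cG)$. Conversely, if $Y$ belongs to it, then $Y\to\tau^{\geq1}Y$ is zero, because $\tau^{\geq1}Y\in\cV[-1]$. Hence $\tau^{\geq1}Y=0$ and $Y\in\cA$.
\end{proof}

{\bf Proof of Theorem \ref{teor.main}:} The functor $G$ has the required properties by Lemma \ref{lema.wide}, except for the formula on derived products. That formula follows from (\ref{eq.derived}) and Lemma \ref{lema.sheaf}:
$$\textstyle R^n\prod G(M_j)\cong a\big(\prod r(M_j[n])\big)\cong a\big(r((\prod M_j)[n])\big)\cong G\big(H^n(\prod M_j)\big).$$
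Full triangulated subcategories of algebraic categories are algebraic, so this proves $(1)\Rightarrow(4)$. Together with Lemma \ref{lema.base change} it proves $(2)\Rightarrow(4)$. Lemma \ref{lema.realization} is $(4)\Rightarrow(3)$, and assertion 3 is a special case of both 1 and 2. \qed

\vspace*{0.3cm}

We now compare assertion 4 with local presentability. The passage to functors on $\cA^\kappa$ is the one used for Grothendieck categories in \cite{Kr}. The argument for exact products is that of projective effacements (see \cite{Gr}, \cite{Roos}).

\begin{prop}\label{prop.locpres}
An abelian category $\cA$ is locally presentable if and only if, for some $\kappa$, it is equivalent to a $\kappa$-wide subcategory of a Grothendieck category that is closed under products. If in addition $\cA$ is Ab4 or Ab4*, the subcategory can be chosen closed under derived products.
\end{prop}
\begin{proof}
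The `if' part is the classical reflection theorem \cite[Theorem 2.48]{AR}. Let $\cA$ be locally presentable. Applying \cite[Theorem 2.19]{AR} to the kernel functor, choose $\kappa$ such that $\cA$ is locally $\kappa$-presentable and $\cE:=\cA^\kappa$ is closed under kernels. Then $\cE$ is abelian. The restricted Yoneda functor $G=r:\cA\to\Lex(\cE)$ is fully faithful and preserves limits and $\kappa$-directed colimits. We shall use the following fact.

\vspace*{0.2cm}

$(\dagger)$ If $N\to C$ is an epimorphism in $\cA$ with $C\in\cE$, there is a morphism $C'\to N$ with $C'\in\cE$ such that $C'\to C$ is an epimorphism.

\vspace*{0.2cm}

Indeed, write $N$ as a quotient of a coproduct of objects of $\cE$. The cokernels of the maps to $C$ from the subcoproducts of $<\kappa$ terms form a $\kappa$-directed system of quotients of $C$ with zero colimit. As $C$ is $\kappa$-presentable, one of them is zero.

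By $(\dagger)$, $G$ takes epimorphisms to morphisms with effaceable cokernel, so $G$ is exact. Lemma \ref{lema.presentation} then shows:

\vspace*{0.2cm}

$(\dagger\dagger)$ If $F\in\Mod\cE$ is $\kappa$-continuous, then $a(F)$ lies in the essential image of $G$.

\vspace*{0.2cm}

Fix $M\in\cA$ and write $h^n=h^n(G(M))$. Let $C=\coprod C_i$ be a coproduct of $<\kappa$ objects of $\cE$. We claim that $h^1(C)\to\prod h^1(C_i)$ is injective. By Lemma \ref{lema.delta}(1), an element $x\in h^1(C)$ is represented by a conflation $C''\to C'\to C$ and a morphism $f:C''\to M$. Moreover $x=0$ exactly when the pushout extension of $C$ by $M$ splits. The same holds for the restriction of $x$ to each $C_i$. An extension that splits over every $C_i$ splits, which proves the claim.

If now $0\to G(M)\to F\to G(N)\to0$ is exact in $\Lex(\cE)$, the five lemma applied to $0\to G(M)\to F\to G(N)\to h^1$ shows that $F$ is $\kappa$-continuous. By $(\dagger\dagger)$, the essential image of $G$ is closed under extensions. So it is $\kappa$-wide and closed under products.

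Suppose that $\cA$ is Ab4. We prove by induction that $h^n$ is $\kappa$-continuous, the case $n=0$ being clear. Given conflations $c_i$ ending at the $C_i$, their coproduct $c$ is a conflation ending at $C$. Every conflation ending at $C$ receives a morphism, equal to the identity on $C$, from one of this form: take for $c_i$ its pullback to $C_i$. By the induction hypothesis, the map $h^{n+1}(C)\to\prod h^{n+1}(C_i)$ sends $Q_c$ isomorphically onto $\prod Q_{c_i}$. By Lemma \ref{lema.delta}(1) these subgroups exhaust both sides, so the map is bijective. Products of $\kappa$-continuous functors are $\kappa$-continuous, so (\ref{eq.derived}) and $(\dagger\dagger)$ give closure under derived products.

Suppose that $\cA$ is Ab4*, and let $C\in\cE$. Form the product in $\cA$ of a representative set of the epimorphisms of $\cE$ onto $C$, and pull it back along the diagonal of $C$. We get an epimorphism $N\to C$ that factors through all of them. By $(\dagger)$ there is an epimorphism $p:C'\to C$ in $\cE$ with the same property. Then $F(p)=0$ for every effaceable $F$. So products of effaceable functors are effaceable, and (\ref{eq.derived}) gives $R^n\prod=0$ for $n>0$.
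\end{proof}

{\bf Proof of Corollary C:} Necessity is part of Theorem B. Sufficiency follows from Proposition \ref{prop.locpres} and Lemma \ref{lema.realization}. \qed

\section{Examples}\label{sec.examples}

Throughout this section $k$ is a finite field. By Remark \ref{rem.b} and Theorem \ref{teor.ext}, the two parts of Theorem D follow from Propositions \ref{prop.example1} and \ref{prop.example2}.

\subsection{A locally presentable abelian category that is not a heart}

Let $\cB$ be the following category. An object is a triple $(U,V,(Z_\nu)_{\nu<\omega_1})$ of $k$-vector spaces of cardinality at most $2^{\aleph_0}$, with $Z_\nu=0$ for all but countably many $\nu$, together with linear maps
$$\zeta_\nu:Z_\nu\to V\quad(\nu<\omega_1),\qquad\varphi_n:V\to U\quad(n\in\NN),$$
such that each $v\in V$ is killed by all but finitely many $\varphi_n$. Morphisms are families of linear maps commuting with the structure maps.

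This category is skeletally small and abelian, with kernels and cokernels computed componentwise. It also has countable products. The product of the $(U_i,V_i,(Z_{i,\nu}))$ has first component $\prod U_i$. Its second component is the subspace of $\prod V_i$ of elements killed by all but finitely many $\varphi_n$. Its $\nu$-th third component is the preimage of this subspace in $\prod Z_{i,\nu}$.

Let $\cA$ be the category of functors $\cB\to\mathrm{Ab}$ that preserve countable limits. By \cite[Theorem 1.46]{AR}, it is locally $\aleph_1$-presentable. The Yoneda embedding identifies $\cB^{op}$ with $\cA^{\aleph_1}$ and preserves kernels and countable colimits. Each morphism of $\cA$ is an $\aleph_1$-directed colimit of morphisms of $\cB^{op}$, and such colimits commute with kernels and cokernels. Hence $\cA$ is abelian.

\begin{prop}\label{prop.example1}
Property (b) fails in $\cA$ for a countable family.
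\end{prop}
\begin{proof}
We first work in $\cB$. For a vector space $W$ and $\beta<\omega_1$, write $W_{<\beta}$ for the family equal to $W$ for $\nu<\beta$ and to $0$ otherwise. For $i\in\NN$ put
$$X=(k,0,0),\qquad Q_i^\beta=(k,k,k_{<\beta}),\qquad Y^\beta=(0,k,k_{<\beta}).$$
Here $\zeta_\nu$ is the identity for $\nu<\beta$. In $Q_i^\beta$ we set $\varphi_i=1$ and $\varphi_n=0$ for $n\neq i$. We have exact sequences $0\to X\to Q_i^\beta\to Y^\beta\to0$, compatible with the inclusions for $\beta\leq\gamma$. The description of products gives
$$\textstyle\prod_iQ_i^\beta=(k^\NN,k^{(\NN)},k^{(\NN)}_{<\beta}),\qquad\prod_iY^\beta=(0,k^\NN,k^\NN_{<\beta}).$$
So the cokernel of $\prod_iQ_i^\beta\to\prod_iY^\beta$ is $R^\beta=(0,W,W_{<\beta})$, where $W=k^\NN/k^{(\NN)}\neq0$.

Every compatible family of morphisms $g_\beta:R^\beta\to R'$ in $\cB$ has $g_0=0$. To see this, choose $\nu$ with $Z_\nu=0$ in $R'$, and choose $\beta>\nu$. Since $\zeta_\nu$ is bijective in $R^\beta$, the second component of $g_\beta$ is zero. It coincides with the second component of $g_0$.

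We now pass to $\cA$, where all arrows are reversed. We have extensions $0\to Y^\beta\to Q_i^\beta\to X\to0$. Put $K^\beta=\coprod_iY^\beta$ and $P^\beta=\coprod_iQ_i^\beta$. Then $R^\beta=\Ker(K^\beta\to P^\beta)$, and these objects form inverse systems indexed by $\omega_1$. Every object of $\cA$ is a colimit of objects of $\cB^{op}$, so the previous paragraph gives:

\vspace*{0.2cm}

$(*)$ Every compatible family of morphisms $L\to R^\beta$ in $\cA$ has zero component $L\to R^0$.

\vspace*{0.2cm}

Suppose that (b) holds for countably many copies of $X$, with second arrow $\rho:\prod_i\Ext^1(X,-)\to\Hom(L,-)$. Let $\xi^\beta\in\prod_i\Ext^1(X,K^\beta)$ have as $i$-th component the class of $Q_i^\beta$, pushed out along the $i$-th inclusion $Y^\beta\to K^\beta$. The $\xi^\beta$ are compatible, and $\xi^\beta$ becomes zero under $K^\beta\to P^\beta$. So the $\rho(\xi^\beta)$ form a compatible family of morphisms $L\to R^\beta$. By $(*)$, $\rho(\xi^0)=0$.

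Hence $\xi^0$ comes from an extension $0\to K^0\to N\to\coprod_iX\to0$. Restricting it to the $i$-th summand, we get a morphism $Q_i^0\to N$ that extends the composite of the $i$-th inclusion $Y^0\to K^0$ with $K^0\to N$. Therefore the monomorphism $K^0\to N$ factors through $K^0\to P^0$. This forces $R^0=0$, a contradiction.
\end{proof}

\subsection{A locally finitely presented category that needs large generators}

Fix $\alpha$ and a set $\Lambda$ with $|\Lambda|>\alpha$. Put $I=k[t,t^{-1}]/k[t]$. Let $\cG_\Lambda$ be the category of triples $X=(X_0,X_1,X_2)$, where $X_0,X_1$ are $k$-vector spaces and $X_2$ is a $k[t]$-module in which each element is killed by a power of $t$. A triple is equipped with $k$-linear maps $\varphi_i:X_0\to X_1$ for $i\geq1$, and $k[t]$-linear maps $\psi_\lambda:X_1\otimes_kI\to X_2$ for $\lambda\in\Lambda$. We require that each $v\in X_0$ be killed by all but finitely many $\varphi_i$, and that
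\begin{equation}\label{eq.relation}
\psi_\lambda\Big(\sum_i\varphi_i(v)\otimes t^{-i}\Big)=0\qquad\text{for all }v\in X_0,\ \lambda\in\Lambda.
\end{equation}
Kernels and colimits are computed componentwise, so $\cG_\Lambda$ is an Ab5 abelian category.

Let $T_n\subseteq k^n\otimes I$ be the submodule generated by $\theta_n=\sum_{i\leq n}e_i\otimes t^{-i}$. Then $T_n\cong k[t]/(t^n)$, and the projection $k^n\to k^{n-1}$ takes $\theta_n$ to $\theta_{n-1}$. Consider the objects
$$(0,0,k[t]/(t^m)),\qquad B=(0,k,I^{(\Lambda)}),\qquad P_n=\big(k,k^n,((k^n\otimes I)/T_n)^{(\Lambda)}\big)\quad(n\geq0).$$
In the last two, $\psi_\lambda$ is the canonical map to the $\lambda$-th summand. In $P_n$ we set $\varphi_i(1)=e_i$ for $i\leq n$, and $\varphi_i=0$ for $i>n$. These objects represent, respectively, the functors
$$X\mapsto\Ker(t^m:X_2\to X_2),\qquad X\mapsto X_1,\qquad X\mapsto\Ker\big((\varphi_i)_{i>n}:X_0\to\textstyle\bigoplus_{i>n}X_1\big).$$
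All of these functors preserve directed colimits, and every element of every component of $X$ lies in one of their values. So $\cG_\Lambda$ is a locally finitely presented Grothendieck category.

\begin{prop}\label{prop.example2}
Property (a) for the cardinal $\alpha$ fails in $\cG_\Lambda$ for the finitely presented object $C=P_0=(k,0,0)$.
\end{prop}
\begin{proof}
For $\Gamma\subseteq\Lambda$ put $K_n^\Gamma=B^n/(0,0,T_n^{(\Gamma)})$. The projections $k^n\to k^{n-1}$ make these objects, and also the $P_n$, into towers. We have exact sequences $0\to K_n^\Lambda\to P_n\to C\to0$, whose classes $\xi_n\in\Ext^1(C,K_n^\Lambda)$ are compatible. Moreover $K_n^\Lambda$ is the $\alpha$-directed colimit of the $K_n^\Gamma$ with $|\Gamma|<\alpha$.

Suppose that $0\to\Ext^1(C,-)\stackrel{\iota}{\to}E\stackrel{\rho}{\to}\Hom(L,-)$ is as in (a). Each $\iota(\xi_n)$ comes from an element $x_n\in E(K_n^{\Gamma_n})$ with $|\Gamma_n|<\alpha$. The images of $x_{n+1}$ and $x_n$ agree in $E(K_n^{\Gamma'_n})$, for some $\Gamma'_n\supseteq\Gamma_n\cup\Gamma_{n+1}$ with $|\Gamma_n'|<\alpha$. Since $|\Lambda|>\alpha$, there is a $\lambda\in\Lambda$ outside all these sets. Put $\Gamma=\Lambda\setminus\{\lambda\}$. The images of the $x_n$, still denoted $x_n\in E(K_n^\Gamma)$, are compatible and map to the $\iota(\xi_n)$.

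As $\rho\iota=0$, the morphism $\rho(x_n):L\to K_n^\Gamma$ lands in the kernel of $K_n^\Gamma\to K_n^\Lambda$, which is $(0,0,T_n)$. So the $\rho(x_n)$ define a $k[t]$-linear map $L_2\to\varprojlim T_n\cong k[[t]]$. Its domain is torsion and its codomain is torsion-free, so all $\rho(x_n)$ are zero. In particular $x_1=\iota(\eta)$ for some $\eta\in\Ext^1(C,K_1^\Gamma)$. Since $\iota$ is injective, $\eta$ maps to $\xi_1$.

Let $X$ be the middle term of $\eta$. There is a morphism $X\to P_1$ that is the identity on $C$ and the canonical map on $K_1^\Gamma$. It is bijective on the components $X_0$ and $X_1$. Hence some $v\in X_0$ has $\varphi_1(v)=e_1$ and $\varphi_i(v)=0$ for $i>1$. Relation (\ref{eq.relation}) gives $\psi_\lambda(e_1\otimes t^{-1})=0$ in $X$. But $\psi_\lambda$ is injective in the subobject $K_1^\Gamma$ of $X$, because $\lambda\notin\Gamma$. This is a contradiction.
\end{proof}

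\begin{rem}
By Corollary C, each $\cG_\Lambda$ is the heart of some set-generated t-structure in a well-generated triangulated category. So the size of the generators needed to realize a heart cannot be bounded in terms of its presentability rank, even among Grothendieck categories.
\end{rem}

\end{document}
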